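\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\rhobar}{\bar{\rho}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Congruence classes and the first case in signature $(p,p,5)$]{Congruence classes and the first case of the Fermat equation of signature $(p,p,5)$}
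\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every $n\ge3$, any solution of
$$x^n+y^n=z^5$$
in non-zero coprime integers has a coordinate divisible by $210$. This eliminates all the congruence classes modulo $10$ left open by Chen and Koutsianas, other than those of the trivial solutions, and does the same modulo $210$.

For a prime exponent $p$ we also study the first case, $p\nmid xyz$. We settle it for every $p\ge 3$ when $z$ is odd, and with no parity condition for an explicit set of primes of density $124/125$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An integer solution $(a,b,c)$ of the generalized Fermat equation $x^r+y^q=z^p$ is called \emph{primitive} when $\gcd(a,b,c)=1$, and \emph{non-trivial} when $abc\ne0$. Beal's conjecture predicts that no solution has both properties once all the exponents are at least $3$. The signatures $(p,p,2)$ and $(p,p,3)$ were treated by Darmon and Merel \cite{DM} with Frey elliptic curves. The next equation in this series,
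\begin{equation}\label{main}
x^n+y^n=z^5,
\end{equation}
is the first to require the higher-dimensional Frey varieties of Darmon's program \cite{Darmon}.

Chen and Koutsianas \cite[Theorem 1.1]{CK} proved that, for $n\ge3$, equation \eqref{main} has no non-trivial primitive solution with
\begin{equation}\label{CKcases}
\text{(I)}\quad 2\nmid ab,\ 5\mid ab,\qquad\text{or}\qquad \text{(II)}\quad 2\mid ab,\ 5\nmid ab.
\end{equation}
An earlier asymptotic result for signature $(p,p,r)$ is due to Billerey, Chen, Dieulefait and Freitas \cite{BCDF}. More recently, Mocanu, Pacetti and Villagra Torcomian \cite{MPV} completed the modularity step of the program. To our knowledge, \eqref{CKcases} has remained the strongest restriction valid for all $n$; see the surveys \cite{CKsurvey,RG}. It leaves open the cases $10\mid ab$ and $\gcd(ab,10)=1$. Our main result applies to both.

\begin{theorem}\label{thm:main}
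Let $n\ge3$ and let $(a,b,c)$ be a non-trivial primitive solution of \eqref{main}. Then one of $a$, $b$, $c$ is divisible by $210$.
\end{theorem}

In particular, one may add to \eqref{CKcases} the cases
\begin{enumerate}
\item[(III)] $2$ divides one of $a,b$ and $5$ divides the other;
\item[(IV)] $2\mid c$ and $5\nmid c$;
\item[(V)] $3\nmid abc$ or $7\nmid abc$.
\end{enumerate}
Every unit modulo $210$ is a fifth power. For prime $n\ge11$, the classes modulo $210$ that survive are therefore exactly those obtained from the trivial solutions $(0,1,1)$, $(1,0,1)$, $(1,-1,0)$ by the scaling $(a,b,c)\mapsto(t^5a,t^5b,t^nc)$.

Our second theorem concerns the analogue of the first case of Fermat's Last Theorem. We use this term in its classical sense, $p\nmid abc$, which is not the sense it has in \cite{Darmon}.

\begin{theorem}\label{thm:first}
Let $p$ be an odd prime and let $(a,b,c)$ be a primitive solution of $x^p+y^p=z^5$ with $p\nmid abc$. Then $c$ is even, and $p$ satisfies all three congruences
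$$p\equiv\pm1 \pmod{11},\quad p\equiv\pm1,\pm5,\pm6\pmod{31},\quad p\equiv\pm1,\pm3,\pm9,\pm14\pmod{41}.$$
\end{theorem}

Each congruence says that $p$ is a fifth power residue, so Dirichlet's theorem gives the following.

\begin{corollary}
For a set of primes $p$ of density $124/125$, the equation $x^p+y^p=z^5$ has no primitive solution with $p\nmid xyz$.
\end{corollary}

These results are unconditional, but they fall short of Beal's conjecture for \eqref{main}. In the surviving classes the residual Frey representation is reducible or comes from a CM form, and we cannot exclude these possibilities.

We build on the framework of \cite{Darmon,CK} and use the theorem \eqref{CKcases}. The further ingredients are as follows.
\begin{enumerate}
\item In the reducible case, the even Frey variety has non-split toric reduction at some of the primes dividing $b$. This tells $a$ and $b$ apart.
\item In the CM case, wild inertia at $5$ forces $a\equiv\pm b\pmod 5$. It does not exclude $a\equiv b$, and we remove this class with Stickelberger's theorem, assuming nothing about class numbers.
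\item We count Hilbert newforms with prescribed inertial types using characters of $A_5$, and find that all the relevant ones have CM. No exponent is then exceptional.
\item The Cartier operator expresses traces of Frobenius through Legendre polynomials, which allows an argument in the style of Sophie Germain.
\end{enumerate}
All the new computations can be checked by hand.

\section{The Frey hyperelliptic curves}\label{sec:curves}

Let $\zeta$ be a primitive fifth root of unity, $K=\Q(\zeta)^+=\Q(\sqrt5)$, $\epsilon=(1+\sqrt5)/2$ and $\OO=\Z[\epsilon]$. We write $\alpha\mapsto\alpha'$ for the conjugation of $K$. If the prime $\ell$ does not split in $K$, then $\q_\ell$ denotes the prime above it.

Let $A,B,c$ be integers with $A+B=c^5$ and $AB\ne0$; we allow $c=0$. Put
\begin{equation}\label{phi}
\begin{aligned}
\phi(x)&=x^5-5c^2x^3+5c^4x-2(A-B)\\
&=(x+2c)(x^2-cx-c^2)^2-4A=(x-2c)(x^2+cx-c^2)^2+4B.
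\end{aligned}
\end{equation}
Darmon's curves are
$$C^-:\ y^2=\phi(x),\qquad C^+:\ y^2=(x+2c)\phi(x).$$
They have genus $2$ and good reduction away from $10AB$. Let $J^\pm$ be their Jacobians. The substitution
\begin{equation}\label{subst}
x=v^{-1}+c^2v,\qquad y=v^{-3}(1+cv)w
\end{equation}
maps the curve $w^2=1-2(A-B)v^5+c^{10}v^{10}$ onto $C^+$. The sum of the two automorphisms $v\mapsto\zeta^{\pm1}v$ induces an endomorphism of $J^+$, which we identify with $\zeta+\zeta^{-1}$. There is a similar construction for $J^-$. One obtains embeddings $\OO\hookrightarrow\End_K(J^\pm)$ which commute with $\Gal(K/\Q)$; see \cite{TTV,Darmon}.

For a prime $\lambda$ of $K$, let $\rho_{J^\pm,\lambda}:G_K\to\GL_2(K_\lambda)$ be the resulting representation and $\rhobar_{J^\pm,\lambda}$ its reduction. The determinant is cyclotomic \cite[Lemma 6.3]{CK}. At a good prime $\q$ the trace of Frobenius $a_\q(J^\pm)$ lies in $\OO$, and both of its conjugates have absolute value at most $2\sqrt{N\q}$.

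\begin{lemma}\label{lem:traces}
Let $\ell\nmid10AB$ be a prime, let $\q\mid\ell$, and let $J=J^\pm$.
\begin{enumerate}
\item If $\ell$ splits in $K$, then $a_{\q'}(J)=a_\q(J)'$ and $\#J(\F_\ell)=N_{K/\Q}(\ell+1-a_\q(J))$.
\item If $\ell$ is inert, then $a_\q(J)$ is an even rational integer, and the Frobenius of $J/\F_\ell$ has characteristic polynomial $T^4-a_\q(J)T^2+\ell^2$.
\item We have $a_\q(J^+)\equiv N\q+1\pmod{\sqrt5}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $J$ is defined over $\Q$ and the action of $\OO$ is Galois equivariant. If $\ell$ is inert, Frobenius anticommutes with $\sqrt5$ and so exchanges the two eigenspaces of $\sqrt5$ in the Tate module. This gives $a_\q(J)\in\Z$ and the characteristic polynomial. Up to its constant term, $\phi$ is a Dickson polynomial, so it permutes $\F_\ell$ because $5\nmid\ell^2-1$. Hence $\phi$ has a root in $\F_\ell$, and $\#J(\F_\ell)=\ell^2+1-a_\q(J)$ is even.

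By \eqref{phi}, the function $\bigl(y-(x+2c)(x^2-cx-c^2)\bigr)^2/(x+2c)$ on $C^+$ has divisor $5(\infty_+-\infty_-)$. Therefore $5\mid\#J^+(\F_\ell)$, which gives (3).
\end{proof}

Define integers $Q_k$ by
$$\bigl(1-2(A-B)T+c^{10}T^2\bigr)^{-1/2}=\sum_{k\ge0}Q_kT^k .$$
Thus $Q_1=A-B$ and $Q_2=A^2-4AB+B^2$. If $P_k$ is the $k$th Legendre polynomial, then modulo an odd prime $\ell$ we have
\begin{equation}\label{Qk}
Q_k\equiv c^{5k}P_k\Bigl(\frac{A-B}{c^5}\Bigr)\ \text{ if }\ell\nmid c,\qquad Q_k\equiv\binom{2k}{k}A^k\ \text{ if }\ell\mid c.
\end{equation}

\begin{lemma}\label{lem:cartier}
Let $\ell\nmid10AB$ be a prime and let $\q\mid\ell$.
\begin{enumerate}
\item If $\ell=5m+1$, then $a_\q(J^+)\equiv Q_m$ and $a_\q(J^+)'\equiv Q_{2m}\pmod\q$.
\item If $\ell\in\{3,7\}$ and $a_\q(J^+)=a_\q(J^-)=0$, then $\ell\mid c$.
\end{enumerate}
\end{lemma}

\begin{proof}
The variable $v$ of \eqref{subst} is a formal parameter at a point at infinity of $C^+$, and
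$$\omega_1=-\frac{(x+c)\,dx}{y}=(v-c^3v^4)\sum_kQ_kv^{5k}\,\frac{dv}v,\qquad
\omega_2=-\frac{dx}{y}=(v^2-cv^3)\sum_kQ_kv^{5k}\,\frac{dv}v.$$
So $\alpha\in\OO$ multiplies $\omega_1$ by $\alpha$ and $\omega_2$ by $\alpha'$. Over $\F_\ell$, the Cartier operator $\mathcal C$ sends a regular differential $\sum e_jv^j\,dv/v$ to $\sum e_{\ell j}v^j\,dv/v=e_\ell\omega_1+e_{2\ell}\omega_2$.

If $\ell=5m+1$, we find $\mathcal C\omega_1=Q_m\omega_1$ and $\mathcal C\omega_2=Q_{2m}\omega_2$. As an endomorphism of the reduction, $a_\q(J^+)$ is the sum of Frobenius and Verschiebung, so it acts on differentials as $\mathcal C$. This proves (1).

For $\ell=3,7$, Manin's congruence \cite{Manin} says that the characteristic polynomial of Frobenius is $T^2\det(T-\mathcal C)$ modulo $\ell$. Hence $a_\q\equiv-\det\mathcal C$. On $C^+$ the expansions above give $\det\mathcal C=cQ_1$ for $\ell=3$, and $\det\mathcal C=c^3Q_1Q_2$ for $\ell=7$. Here $7\nmid Q_2$, since $12$ is not a square modulo $7$.

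Suppose that $\ell\nmid c$ and $a_\q(J^+)=0$. Then $A\equiv B\pmod\ell$, so $C^-$ reduces to a quadratic twist of $y^2=x^5-5x^3+5x$. Write $(x^5-5x^3+5x)^{(\ell-1)/2}=\sum f_jx^j$. The Cartier--Manin matrix $(f_{\ell i-j})_{1\le i,j\le2}$ is antidiagonal, with entries $5,1$ for $\ell=3$ and $-375,-15$ for $\ell=7$. It is invertible modulo $\ell$, so $a_\q(J^-)\ne0$.
\end{proof}

\section{Modularity and conductors}\label{sec:local}

Unless stated otherwise, from now on $p\ge11$ is a prime, $(a,b,c)$ is a non-trivial primitive solution of \eqref{main} with $n=p$, and $A=a^p$, $B=b^p$. We fix a prime $\p\mid p$ of $K$ and write $\rhobar^\pm=\rhobar_{J^\pm,\p}$. A \emph{newform} means a Hilbert newform over $K$ of parallel weight $2$ and trivial character. We use the following known facts.

\begin{theorem}\label{thm:known}
\begin{enumerate}
\item The varieties $J^\pm/K$ are modular.
\item They have purely toric reduction at the primes $\q\nmid10$ dividing $ab$. The representations $\rhobar^\pm$ are unramified outside $10p$ and finite at the primes above $p$.
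\item If $5\mid a$, then $J^+$ has purely toric reduction at $\q_5$.
\item If $\rhobar^\pm$ is irreducible, then it arises from a newform whose level is the prime-to-$p$ Artin conductor of $\rhobar^\pm$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is \cite[Theorem 6.6]{CK} for $J^-$. For $J^+$ it is \cite[Theorem 2.9]{Darmon} when $5\mid ab$, and \cite[Theorem C]{MPV} in general; see also Remark~\ref{rem:mod3}. For (2) see \cite[Proposition 1.15]{Darmon} and \cite[Lemma 7.5]{CK}, and for (3) see \cite[Lemma 7.6]{CK}. Part (4) follows from (1) and (2) by level lowering \cite{Fuj,Jar,Raj}, as in \cite[Section 9]{CK}.
\end{proof}

At a prime $\q\nmid p$ of purely toric reduction, Frobenius acts on the character group of the torus by a sign $s_\q$. The semisimplification of $\rhobar^\pm$ on the decomposition group is then unramified, and Frobenius has trace
\begin{equation}\label{toric}
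s_\q(N\q+1).
\end{equation}
If the special fibre of the curve is irreducible with two rational nodes, and the branches at each node are conjugate, then $s_\q=-1$.

\subsection{The prime above $2$}

\begin{lemma}\label{lem:two}
\begin{enumerate}
\item If $2\mid c$, then $J^+$ has good reduction at $\q_2$.
\item If $2\mid ab$, then $J^+$ has purely toric reduction at $\q_2$. If $2\mid b$, then $s_{\q_2}=-1$.
\item If $2\mid c$ and $a\equiv-1\pmod4$, then inertia at $\q_2$ acts on $\rho_{J^-,\p}$ through a group of order $5$, and the conductor exponent is $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $X=x+2c$, $h=X(X^2-5cX+5c^2)$ and $y=2Y+h$. By \eqref{phi}, the curve $C^+$ becomes
$$Y^2+hY+AX=0,$$
whose reduction is smooth at infinity. If $2\mid c$, the reduction is the smooth curve $Y^2+X^3Y+X=0$. Otherwise $h\equiv X(X^2+X+1)$. If $2\mid a$, we get two rational curves crossing transversally at three points. If $2\mid b$, we get an irreducible curve whose singular points are $(t,t^2)$ for $t\in\F_4\setminus\F_2$. The tangent cone at such a point is $Y_1^2+tX_1Y_1+tX_1^2$, which is irreducible over $\F_4$. This proves (1) and (2).

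For (3), let $\varpi^5=2$ and put $x=\varpi^4X$, $y=4Y+2$. Then $C^-$ becomes
$$Y^2+Y=X^5-\frac{5c^2}4\varpi^2X^3+\frac{5c^4}{16}\varpi^4X-\frac{A+1}4+\frac{c^5}8 .$$
The special fibre is the smooth curve $Y^2+Y=X^5+\text{constant}$, and inertia acts on it by multiplying $X$ by the fifth roots of unity. So the image of inertia is tame of order $5$. As its determinant is trivial, it has no non-zero fixed vector.
\end{proof}

\subsection{The prime above $5$}

In this subsection $(A,B,c)$ is any triple as in Section~\ref{sec:curves} with $5\nmid AB$. Let $R$ be the maximal unramified extension of $K_{\q_5}$. Put
$$\eta=A-B+2\sqrt{-AB},\qquad \bar\eta=A-B-2\sqrt{-AB},\qquad\text{so that}\quad\eta\bar\eta=c^{10}.$$
These lie in the unramified quadratic extension of $\Q_5$. Since $\eta-\bar\eta$ is a unit, we can choose the square root so that $\eta$ is a unit. Define $\xi\in\F_{25}$ by
$$\eta^{24}\equiv1+5\xi\pmod{25}.$$
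In an unramified extension of $\Q_5$, a unit congruent to $1$ modulo $5$ is a fifth power if and only if it is congruent to $1$ modulo $25$. Thus $\xi=0$ exactly when $\eta$ is a fifth power. The next lemma is an explicit version of \cite[Propositions 7.23 and 7.24]{CK} that covers both curves.

\begin{lemma}\label{lem:five}
For $\lambda\nmid5$, the restriction of $\rho_{J^\pm,\lambda}$ to inertia at $\q_5$ is a faithful representation of $\Gal(R(5^{1/8},\eta^{1/5})/R)$.
\begin{enumerate}
\item If $\xi=0$, this group is cyclic of order $4$, a generator has eigenvalues $i$ and $-i$, and the conductor exponent is $2$.
\item If $\xi\neq0$, the group is dicyclic of order $20$, the representation is absolutely irreducible, and the conductor exponent is $3$.
\item The field $R(5^{1/8},\eta^{1/5})$ equals $M:=R(5^{1/8},2^{1/5})$ if and only if $\xi\in\F_5^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
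Let $\varpi=5^{1/8}$, so that $R(\varpi^2)=R(\zeta)$. Choose $u$ with $u^5=\eta$, taking $u\in R$ if $\xi=0$, and put $\bar u=c^2/u$. The roots of $\phi$ are $x_j=\zeta^ju+\zeta^{-j}\bar u$, and
$$x_j-x_k=(\zeta^j-\zeta^k)(u-\zeta^{-j-k}\bar u).$$
The second factor divides $\eta-\bar\eta$, so $x_j-x_k$ is $\varpi^2$ times a unit for $j\ne k$. Also $x_0+2c$ is a unit, because $\phi(-2c)=-4A$. Hence $x=x_0+\varpi^2X$, $y=\varpi^5Y$ gives a smooth model of $C^\pm$ over $R(\varpi,u)$.

A generator of $\Gal(R(\varpi,u)/R(u))$ acts on the special fibre by $(X,Y)\mapsto(-X,\pm iY)$. The square of this map is the hyperelliptic involution, so the eigenvalues are $i$ and $-i$. This generator inverts $\zeta$. If $\xi\ne0$, it therefore inverts the subgroup of order $5$, and that subgroup moves the Weierstrass points of the special fibre. Automorphisms of a genus $2$ curve act faithfully on its Tate module, so we obtain the assertions about the group and the representation.

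In case (1) the representation is tame and has no invariants. In case (2), the substitution $u^{24}=1+(\zeta-1)T$ turns the Kummer equation over $R(\zeta)$ into an Artin--Schreier equation whose constant term has valuation $-1$. So the ramification break is $1$ over $R(\zeta)$ and $1/2$ over $R$, and the Swan conductor is $1$.

By Kummer theory, the field equals $M$ if and only if $2^{-j}\eta$ is a fifth power in $R(\varpi)$ for some $j$ prime to $5$. As $[R(\varpi):\Q_5^{\rm nr}]=8$, this can be tested in $\Q_5^{\rm nr}$. Since $2^{24}\equiv1+5\cdot3\pmod{25}$, the condition is $\xi=3j$.
\end{proof}

\section{Irreducibility of $\rhobar_{J^+,\lambda}$}

The following is the standard argument with units; compare \cite[Section 8]{CK}. The representations are odd, so irreducibility and absolute irreducibility are equivalent.

\begin{proposition}\label{prop:irred}
Let $\lambda$ be a prime of $K$ above $\ell\nmid10$.
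\begin{enumerate}
\item If $5\mid a$ and $\rhobar_{J^+,\lambda}$ is reducible, then its semisimplification is $1\oplus\chi_\ell$, where $\chi_\ell$ is the mod $\ell$ cyclotomic character.
\item If $5\nmid ab$, then $\rhobar_{J^+,\lambda}$ is irreducible.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $\theta:G_K\to\F_\lambda^\times$ is a constituent, and view it as an id\`ele class character. By Theorem~\ref{thm:known} and Lemma~\ref{lem:two}, the variety $J^+$ is semistable away from $\q_5$. So $\theta$ is unramified at the finite primes not dividing $5\ell$. By Raynaud \cite[Corollaire 3.4.4]{Ray}, on the units above $\ell$ it is given by $u\mapsto\prod_{\sigma\in\Sigma}\sigma(u)^{-1}$, where $\Sigma$ is a subset of the two ring homomorphisms $\OO\to\F_\lambda$. Evaluating $\theta$ at the totally positive unit $\epsilon^2$ gives
\begin{equation}\label{recip}
\theta_{\q_5}(\epsilon^2)=\prod_{\sigma\in\Sigma}\sigma(\epsilon^2).
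\end{equation}
The right side is $1$ unless $|\Sigma|=1$.

If $5\mid a$, the left side is $1$. Since $\epsilon^2-1=\epsilon$ is a unit, we have $|\Sigma|\ne1$. Hence $\theta$ or $\chi_\ell\theta^{-1}$ is unramified at all finite primes. It is trivial, because $K$ has narrow class number one.

If $5\nmid ab$, Lemma~\ref{lem:five} shows that $\xi=0$ and that $\theta$ has order $4$ on inertia at $\q_5$. As $\epsilon^2\equiv-1\pmod{\q_5}$, the left side of \eqref{recip} is $-1$. So some $\sigma$ kills $\epsilon^2+1=\epsilon\sqrt5$, which is impossible.
\end{proof}

\begin{remark}\label{rem:mod3}
This gives a second proof that $J^+$ is modular when $5\nmid ab$, independent of \cite{MPV}. The representation $\rhobar_{J^+,\q_3}$ stays absolutely irreducible over $K(\sqrt{-3})$, a field in which $\q_5$ is inert. If $\xi\ne0$, this is clear from inertia at $\q_5$. If $\xi=0$, the local representation at $\q_5$ is a sum of two characters which differ on inertia, so it is not isomorphic to its unramified quadratic twist. The projective image lies in $\PSL_2(\F_9)$, and totally odd irreducible representations with this property are modular over any totally real field, by \cite{AKT} (building on \cite{Ell}). Now \cite[Theorem 1.1]{KT} applies.
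\end{remark}

\section{Hilbert newforms at the Serre levels}

For $k\in\{0,1,2,4\}$ consider the curve $C^+$ attached to $(A,B,c)=(2^k,-2^k,0)$. By \eqref{subst} it is isomorphic to $Y^2+Y=-2^kv^5$. Its Jacobian has complex multiplication by $\Z[\zeta]$, and so gives two conjugate CM newforms $g_k,g_k'$ with coefficients in $K$. They have the following properties.
\begin{itemize}
\item They are unramified outside $10$, and their eigenvalues at $\q_3$ and $\q_7$ vanish, since these primes are inert in $\Q(\zeta)/K$.
\item The image of inertia at $\q_2$ is trivial for $k=0$ and has order $5$ for $k=1,2,4$.
\item Inertia at $\q_5$ cuts out the field $M$, by Lemma~\ref{lem:five} with $\eta=2^{k+2}$.
\item The eight forms are distinct. Indeed, for $\q\mid11$, Lemma~\ref{lem:cartier} shows that $(a_\q(g_k),a_\q(g_k'))$ is $(6,4)$, $(2,9)$, $(8,1)$, $(7,3)$ modulo $\q$ for $k=0,1,2,4$.
\end{itemize}
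So $g_0,g_0'$ have level $\q_5^3$, and the other six have level $\q_2^2\q_5^3$. The group $\Gal(M/R)$ has exactly two faithful representations of dimension $2$. They are exchanged by $\sqrt5\mapsto-\sqrt5$, so one is the inertial type of $g_0$ at $\q_5$ and the other is that of $g_0'$.

\begin{proposition}\label{prop:forms}
\begin{enumerate}
\item There is no newform of level dividing $\q_2\q_5$.
\item The only newforms of level dividing $\q_5^3$ are $g_0$ and $g_0'$.
\item Let $f$ be a newform of level $\q_2^2\q_5^3$ for which inertia at $\q_2$ has image of order $5$ and inertia at $\q_5$ cuts out $M$. Then $f$ is $g_k$ or $g_k'$ for some $k\in\{1,2,4\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Following Demb\'el\'e \cite{Dem}, we use the icosian ring. It is a maximal order of class number one in the totally definite quaternion algebra over $K$ that splits at all finite primes, and its unit group modulo $\OO^\times$ is $\Gamma\simeq A_5$. Embed $\Gamma$ in $U=\prod_\q\PGL_2(\OO_\q)$. By the Jacquet--Langlands correspondence, every finite-dimensional continuous complex representation $W$ of $U$ satisfies
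\begin{equation}\label{JL}
\dim W^\Gamma=\sum_\pi\dim\Hom_U(W,\pi).
\end{equation}
Here $\pi$ runs over the representations generated by newforms, together with the Hecke characters of order at most $2$ composed with the reduced norm. Since $\Gamma$ is simple, reduction maps it isomorphically onto $\PGL_2(\F_4)$ and onto $\PSL_2(\F_5)$.

Take for $W$ the space of functions on $\PP^1(\OO/\n)$. Then \eqref{JL} shows that the space of cusp forms of level $\n$ has dimension one less than the number of $\Gamma$-orbits on $\PP^1(\OO/\n)$.

(1) The group $\Gamma$ is transitive on $\PP^1(\F_4)$ and on $\PP^1(\F_5)$. These sets have coprime sizes, so $\Gamma$ is transitive on their product.

(2) An element of $\Gamma$ of order $2$, $3$ or $5$ lifts to a quaternion of norm one. The discriminant of its characteristic polynomial is, at $\q_5$, respectively a square unit, a non-square unit or a uniformizer. So it fixes respectively $2$, $0$ or $0$ of the $150$ points of $\PP^1(\OO/\q_5^3)$. There are $(150+15\cdot2)/60=3$ orbits, and the space of cusp forms has dimension $2$.

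(3) Fix one of the two faithful types at $\q_5$, and let $\pi_5$ be the local component of the form among $g_0,g_0'$ having that type. The type is irreducible, so the representations of $\PGL_2(K_{\q_5})$ of that type are $\pi_5$ and its unramified quadratic twist $\tilde\pi_5$. Having conductor exponent $3$, they are simple supercuspidal \cite{KL}. That is, they are distinct, and $\pi_5\oplus\tilde\pi_5$ is compactly induced from a character $\psi$ of the pro-$5$ Iwahori subgroup $H$, which has index $24$ in $\PGL_2(\OO_{\q_5})$.

Let $W_5$ be the representation of $\PGL_2(\OO_{\q_5})$ induced from $\psi$. By Frobenius reciprocity, \eqref{JL} and part (2), we have $\dim W_5^\Gamma=1$. The group $\Gamma$ has two orbits on the $24$ cosets of $H$, with stabilizers $\Gamma_1,\Gamma_2$ of order $5$. Hence
$$W_5|_\Gamma=\Ind_{\Gamma_1}^\Gamma\psi_1\oplus\Ind_{\Gamma_2}^\Gamma\psi_2,$$
and exactly one of the characters $\psi_1,\psi_2$ is trivial.

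Since $5\nmid N\q_2-1$, the form $f$ is supercuspidal of depth zero at $\q_2$. Its local component therefore contains one of the two $3$-dimensional irreducible representations of $\PGL_2(\F_4)\simeq A_5$. Let $W_2$ be their sum. Its character takes the value $\epsilon+\epsilon'=1$ on elements of order $5$. So on a subgroup of order $5$ it contains the trivial character twice and every other character once, and
$$\dim(W_2\otimes W_5)^\Gamma=2+1=3 .$$
By \eqref{JL} there are at most three forms $f$ for each of the two types. We have already found six in all.
\end{proof}

\section{A cyclotomic congruence}

The method of this section is modelled on Mih\u ailescu's use of Stickelberger's theorem for Catalan's equation \cite{Mih}; see also his work \cite{Mih2} on $x^p+y^p=z^q$. The point here is that the relevant sum never vanishes modulo $5$.

\begin{proposition}\label{prop:stick}
If $a\equiv b\pmod5$, then $a\equiv b\pmod{25}$.
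\end{proposition}

\begin{proof}
We work in $\Q(\zeta_p)$. A bar denotes complex conjugation, and $\sigma_k(\zeta_p)=\zeta_p^k$. By Stickelberger's theorem \cite[\S6.2]{Was}, the element
$$\Theta=\sum_{p/2<k<p}\sigma_k^{-1}$$
annihilates the class group. The factors $a+\zeta_p^jb$ of $c^5$ are pairwise coprime away from $1-\zeta_p$, so $(a+\zeta_pb)=(1-\zeta_p)^e\mathfrak a^5$ for some ideal $\mathfrak a$. Hence
$$\gamma=\frac{a+\zeta_pb}{\zeta_pa+b}$$
generates $(\mathfrak a/\bar{\mathfrak a})^5$. Write $\mathfrak a^\Theta=(\beta)$. Then $\gamma^\Theta(\bar\beta/\beta)^5$ is a unit all of whose conjugates have absolute value $1$. It is a root of unity of order dividing $2p$, and thus a fifth power. So $\gamma^\Theta$ is a fifth power.

Write $b=a(1+5t)$ with $t\in\Z_{(5)}$, and put $\tau=(1-\zeta_p)/(1+\zeta_p)$. Then $\gamma\equiv1-5t\tau$ and $\gamma^\Theta\equiv1-5t\,\Theta(\tau)\pmod{25}$, where $\Theta$ acts additively on $\tau$. As $5$ is unramified, a fifth power congruent to $1$ modulo $5$ is congruent to $1$ modulo $25$. It remains to show that $\Theta(\tau)\not\equiv0\pmod5$.

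For $p\nmid j$ let $s(j)=(-1)^{\lfloor2j/p\rfloor}$, an odd function of $j$ modulo $p$. We have
$$\tau=\sum_{j=1}^{p-1}(-\zeta_p)^j=\sum_{j=1}^{p-1}s(j)\zeta_p^{2j}.$$
In the integral basis $\{\zeta_p^{2j}:1\le j<p\}$, the coefficient of $\zeta_p^{2d}$ in $\Theta(\tau)$ is therefore $-\sum_{0<k<p/2}s(kd)$. Choose $d$ to be the largest power of $2$ dividing $p-1$, and write $p=1+dm$ with $m$ odd. For $0\le j\le d$ we have $\lfloor jp/(2d)\rfloor=\lfloor jm/2\rfloor$. So for $0\le j<d$, the number of $k>0$ with $\lfloor2kd/p\rfloor=j$ is $(m-1)/2$ when $j$ is even and $(m+1)/2$ when $j$ is odd. The coefficient is thus $d/2$, which is prime to $5$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Equation \eqref{main} has no non-trivial primitive solution for $n=3$ \cite{Bruin}, $n=4$ \cite{Ben}, $n=5$ (Dirichlet and Legendre) or $n=7$ \cite{DS}. Since $210$ is square-free, we may assume that $n=p\ge11$ is prime. The theorem then follows from Propositions~\ref{prop:odd} and~\ref{prop:even}.

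\subsection{The case of odd $c$}

By \eqref{CKcases}(II) we have $5\mid ab$, and after exchanging $a$ and $b$ we may assume $5\mid a$.

\begin{proposition}\label{prop:odd}
If $c$ is odd and $5\mid a$, then $210\mid a$ and $p\mid ab$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:known} and Lemma~\ref{lem:two}, the conductor of $\rhobar^+$ divides $\q_2\q_5$. By Proposition~\ref{prop:forms}(1), $\rhobar^+$ is reducible. By Proposition~\ref{prop:irred} its semisimplification is $1\oplus\chi_p$. This holds for every $\p\mid p$.

We first show that $b$ is prime to $42$. Suppose that $\ell\in\{2,3,7\}$ divides $b$. We claim that $s_{\q_\ell}=-1$. For $\ell=2$ this is Lemma~\ref{lem:two}. For $\ell=3,7$, by \eqref{phi} the curve $C^+$ reduces to
$$y^2=(x^2-4c^2)(x^2+cx-c^2)^2 .$$
Its nodes are at $x=c(\zeta^j+\zeta^{-j})\in\F_{\ell^2}$ for $j=1,2$, where $x^2-4c^2=c^2(\zeta^j-\zeta^{-j})^2$. This is not a square in $\F_{\ell^2}$, since $\ell^2\equiv-1\pmod5$, and the claim follows. Comparing \eqref{toric} with the trace of $1\oplus\chi_p$, we find that $p$ divides $2(\ell^2+1)\in\{10,20,100\}$, a contradiction. In particular $2\mid a$.

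Next let $\ell\nmid10ab$ and $\q\mid\ell$. Then
\begin{equation}\label{eis}
a_\q(J^+)\equiv N\q+1\pmod{p\OO}.
\end{equation}
For $\ell\ne p$ this follows by taking traces. For $\ell=p$, the ramification index is $1<p-1$, so by \cite{Ray} the constituents $1$ and $\chi_p$ of $J^+[\p]$ extend uniquely to finite flat group schemes. The first is constant and the second is connected. Thus the reduction of $J^+$ at $\q$ has a non-zero $\p$-torsion point fixed by the Frobenius endomorphism $F$. Applying $F^2-a_\q(J^+)F+N\q=0$ to this point, for each $\p\mid p$, gives \eqref{eis}.

We now combine \eqref{eis} with Lemma~\ref{lem:traces}.
\begin{itemize}
\item If $\ell\in\{3,7\}$, then $10p$ divides $\#J^+(\F_\ell)\le(\ell+1)^2\le64$, which is impossible.
\item If $\ell=p$ splits, then $5p^2$ divides $\#J^+(\F_p)\le(\sqrt p+1)^4<3p^2$, which is impossible.
\item If $\ell=p$ is inert, then $a_\q(J^+)$ is even, congruent to $1$ modulo $p$, and at most $2p$ in absolute value. So it equals $1\pm p$. But it is congruent to $p^2+1\equiv0$ modulo $5$, while $p\equiv\pm2\pmod5$.
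\end{itemize}
Hence $21p\mid ab$. As $b$ is prime to $21$, we get $210\mid a$.
\end{proof}

\subsection{The case of even $c$}

By \eqref{CKcases}(I) we have $5\nmid ab$. Since $a+b\equiv0\pmod4$, we may assume $a\equiv-1\pmod4$.

\begin{proposition}\label{prop:even}
If $c$ is even and $a\equiv-1\pmod 4$, then $210\mid c$, and $\rhobar^+\simeq\rhobar_{g,\p}$ for some $g\in\{g_0,g_0'\}$.
\end{proposition}

\begin{proof}
The representation $\rhobar^+$ is irreducible by Proposition~\ref{prop:irred}, and its conductor divides $\q_5^3$ by Lemmas~\ref{lem:two} and~\ref{lem:five}. So it arises from $g_0$ or $g_0'$, by Proposition~\ref{prop:forms}(2). These forms are conjugate, so we may take the isomorphism to be $\OO/\p$-linear. Inertia at $\q_5$ has image of order prime to $p$, and hence cuts out the same field for $J^+$ as for $g$. By Lemma~\ref{lem:five}(3),
\begin{equation}\label{xi}
\xi\in\F_5^\times .
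\end{equation}

Suppose that $5\nmid c$, so that $A\not\equiv-B\pmod5$. If also $A\not\equiv B$, then $-AB$ is a non-square modulo $5$, and $\bar\eta$ is the Frobenius conjugate of $\eta$. From $\eta\bar\eta=c^{10}$ we get $\xi+\xi^5=0$, contrary to \eqref{xi}. If $A\equiv B$, then $a\equiv b\pmod5$, and Proposition~\ref{prop:stick} gives $A\equiv B\pmod{25}$. Then
$$\eta^2=2(A-B)\eta-c^{10}\equiv(-c^2)^5\pmod{25},$$
so $\xi=0$, again contrary to \eqref{xi}. Therefore $5\mid c$.

We now turn to $J^-$. By \eqref{xi} and Lemmas~\ref{lem:two} and~\ref{lem:five}, the representation $\rhobar^-$ has conductor $\q_2^2\q_5^3$. It is absolutely irreducible on the decomposition groups at both $\q_5$ and $\q_2$; at $\q_2$ this is because Frobenius inverts the inertia image of order $5$. Let $f$ be a newform of level $\q_2^2\q_5^3$ giving rise to $\rhobar^-$.

The local representations of $f$ at $\q_2$ and $\q_5$ are irreducible, and the first is tame because its conductor exponent is $2$. So each is induced from a character of a quadratic extension. By local class field theory, the orders of the inertia images are divisible only by $2$, $3$ and $5$. Reduction modulo a prime above $p$ is therefore injective on these images. Hence $f$ satisfies the hypotheses of Proposition~\ref{prop:forms}(3), and has CM by $\Q(\zeta)$.

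Let $\ell\in\{3,7\}$. We have shown that Frobenius at $\q_\ell$ has trace zero in both $\rhobar^+$ and $\rhobar^-$. Since $p\nmid\ell^2+1$, formula \eqref{toric} shows that $\ell\nmid ab$. The integers $a_{\q_\ell}(J^\pm)$ are then divisible by $2p$ and at most $14$ in absolute value, so both vanish. Lemma~\ref{lem:cartier}(2) gives $\ell\mid c$.
\end{proof}

\section{Proof of Theorem~\ref{thm:first}}

A solution with $p\nmid abc$ is non-trivial, so $p\ge11$. By Proposition~\ref{prop:odd}, $c$ is even. We normalize $a$ and choose $g$ as in Proposition~\ref{prop:even}.

Let $\ell=5m+1\in\{11,31,41\}$ and $\q\mid\ell$. Call $\ell$ \emph{admissible} if $\ell\ne p$ and $16\ell<5p^2$. The inequality fails only for $(p,\ell)=(11,41)$. By Lemma~\ref{lem:cartier}, the residues of $a_\q(g_0)$ and $a_\q(g_0')$ modulo $\q$ are
$$(r_1,r_2)=\left(\binom{2m}m,\binom{4m}{2m}\right)\equiv(6,4),\ (25,26),\ (37,13)\qquad\text{for }\ell=11,31,41.$$

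\begin{lemma}\label{lem:adm}
If $\ell$ is admissible, then $\ell\mid c$ and $a$ is a fifth power modulo $\ell$.
\end{lemma}

\begin{proof}
We use the following observation. If $\delta\in\sqrt5\,\OO$, if $\delta$ and $\delta'$ both lie in $\p$, and if $|\delta|,|\delta'|\le4\sqrt\ell$, then $\delta=0$. Indeed, the norm of $\delta$ is divisible by $5p^2$ and is at most $16\ell$ in absolute value.

Suppose that $\ell\mid ab$. Then $s_\q=s_{\q'}$, because $J^+$ is defined over $\Q$. By \eqref{toric} the observation applies to $\delta=a_\q(g)-a_{\q'}(g)=a_\q(g)-a_\q(g)'$. This gives $r_1\equiv r_2$, which is false.

So $\ell\nmid ab$. By Lemma~\ref{lem:traces} the observation now applies to $\delta=a_\q(J^+)-a_\q(g)$. Lemma~\ref{lem:cartier} then gives, modulo $\ell$,
\begin{equation}\label{match}
(Q_m,Q_{2m})\equiv\begin{cases}(r_1,r_2)&\text{if }g=g_0,\\(r_2,r_1)&\text{if }g=g_0'.\end{cases}
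\end{equation}
If $\ell\mid c$, the left side is $(r_1A^m,r_2A^{2m})$ by \eqref{Qk}. Multiplying the two coordinates gives $A^{3m}\equiv1$, and hence $A^m\equiv1$. So $a$ is a fifth power modulo $\ell$, and moreover $g=g_0$.

It remains to exclude $\ell\nmid c$. In that case the left side of \eqref{match} is $(P_m(t),P_{2m}(t))$ for some $t\in\F_\ell$.

For $\ell=11$ we have $P_2=(3t^2-1)/2$ and $P_4=(35t^4-30t^2+3)/8$. The equation $P_2(t)=6$ requires $t^2=8$, which is not a square. The equation $P_2(t)=4$ gives $t^2=3$ and $P_4(t)=1\ne6$. So \eqref{match} fails.

For $\ell=31$ we have $P_6(t)=-3t^6-10t^4-7t^2-10$. Its values at $t=0,1,\dots,15$ are
$$21,\,1,\,13,\,30,\,3,\,10,\,12,\,22,\,5,\,5,\,3,\,2,\,29,\,23,\,12,\,21 .$$
Neither $25$ nor $26$ occurs, so \eqref{match} fails.

At least one of $11$ and $31$ is admissible, so we now know that $g=g_0$. For $\ell=41$ we would then need $5P_8(t)=5\cdot37=21$. But the values of $5P_8(t)=-2t^8+t^6+t^4+11t^2-6$ at $t=0,1,\dots,20$ are
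$$35,\,5,\,16,\,40,\,17,\,1,\,24,\,10,\,37,\,22,\,2,\,18,\,10,\,15,\,24,\,9,\,23,\,37,\,5,\,40,\,17,$$
and $21$ does not occur.
\end{proof}

We finish as in Sophie Germain's theorem. Since $p\nmid c$, the integers $a+b$ and $\Phi=(a^p+b^p)/(a+b)$ are coprime, so $\Phi$ is a fifth power. Let $\ell$ be admissible. By Lemma~\ref{lem:adm} we have $a^p\equiv-b^p\pmod\ell$. As $p\nmid\ell-1$, this gives $b\equiv-a$, and so
$$\Phi\equiv pa^{p-1}\pmod\ell .$$
Since $a$ is a non-zero fifth power modulo $\ell$, so is $p$.

If $p=11$, then $31$ is admissible, but $11$ is not a fifth power modulo $31$. So $p\ne11$, the prime $11$ is admissible, and $p\equiv\pm1\pmod{11}$. In particular $p\ne31,41$, so all three primes are admissible. This proves Theorem~\ref{thm:first}. \qed

\end{document}
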